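\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{\mathbf n}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title{Thin Tubes which Flow to Round Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mramor and Payne showed that certain tubes around nearly straight arcs shrink to round points under mean curvature flow, and asked what happens for arbitrary arcs. We treat arbitrary compact submanifolds with boundary, of codimension at least two. If $|A|^2$ is a Morse function, thin tubes of constant radius shrink to round points if and only if $|A|^2$ has exactly one critical point. For every embedded arc or disc, changing the radius $r$ by $O(r^3)$ produces a tube which shrinks to a round point. The exponent $3$ is optimal, and for every arc we find the optimal constant.
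\end{abstract}
\maketitle

\section{Introduction}

Huisken \cite{Hu} proved that mean curvature flow contracts every closed convex hypersurface of $\R^{n+1}$, $n\ge2$, to a round point. Without convexity a neck may pinch first \cite{Ang}. Other known sufficient conditions for a round point include pointwise curvature pinching \cite{AB}, a small $L^2$ norm of the tracefree second fundamental form \cite{LS}, and, in $\R^3$, entropy below that of the cylinder \cite{BW}.

Mramor and Payne found examples of another kind. They proved \cite[Theorem 1.1]{MP} that if an arc has length at most $L$, and its curvature and the derivative of its curvature are small enough in terms of $L$, then for some $r<L/10$ the boundary of its $r$-neighborhood is a $C^1$ limit of hypersurfaces which shrink to round points. They asked whether every embedded arc has a tubular neighborhood with this behavior, and suggested letting the width vary \cite[Question 7.1]{MP}. Thin tubes have since been used to prescribe neckpinches \cite{Ch}, but we know of no result on round points which removes the smallness assumption.

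We remove it here, for cores of any dimension $1\le k\le n-1$. Let $\Sigma^k\subset\R^{n+1}$ be a smooth compact connected embedded submanifold, with possibly empty boundary and with second fundamental form $A$. Put $m=n-k$. For a bounded smooth function $f$ on $\R^{n+1}$ and small $r>0$, define
\[
\Omega_r(f)=\{z:\dist(z,\Sigma)\le r+r^3f(z)\},\qquad T_r(f)=\partial\Omega_r(f).
\]
Thus $T_r(0)$ is the tube of constant radius $r$. The hypersurface $T_r(f)$ is $C^{1,1}$, and its flow is smooth for small positive times. Its fate is governed by the function
\begin{equation}\label{Phi}
\Phi=f+\frac{|A|^2}{4m(m+1)}\qquad\text{on }\Sigma .
\end{equation}
Let $\bn$ be the outward conormal of $\partial\Sigma$. A \emph{critical point} of $\Phi$ is an interior point where $\nabla\Phi=0$, or a boundary point where $\nabla\Phi=\lambda\bn$ with $\lambda\ge0$. In the first case it is \emph{nondegenerate} if the Hessian of $\Phi$ is nonsingular. In the second case it is nondegenerate if $\lambda>0$ and the Hessian of $\Phi|_{\partial\Sigma}$ is nonsingular. Every maximum point is critical. We call $\Phi$ \emph{Morse} if all its critical points are nondegenerate.

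\begin{thm}\label{main}
Suppose that $\Phi$ has exactly one critical point, and that this point is nondegenerate. Then for all sufficiently small $r$, the flow of $T_r(f)$ stays smooth until it shrinks to a round point.
\end{thm}

There is no smallness assumption on $\Sigma$. The time slices for small $t>0$ are smooth, shrink to round points, and tend to $T_r(f)$ in $C^1$. For $f=0$ this is the conclusion of \cite[Theorem 1.1]{MP}, for all small $r$. The next theorem gives the converse.

\begin{thm}\label{converse}
Suppose that $\{\Phi\ge\ell\}$ is nonempty and not contractible for some $\ell$ which is not a critical value. Then there is $a>0$ such that, for all sufficiently small $r$, no smooth compact domain $\Omega$ with $\Omega_r(f-a)\subset\Omega\subset\Omega_r(f+a)$ has a boundary which shrinks to a round point.
\end{thm}

We now state four corollaries, which are proved in Section 5.

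\begin{cor}\label{iff}
Let $\Phi$ be Morse and let $r$ be sufficiently small. Then $T_r(f)$ shrinks to a round point if and only if $\Phi$ has exactly one critical point.
\end{cor}

For example, thin tubes of constant radius around any compact arc of a logarithmic spiral shrink to round points, however often the arc winds. Thin tubes around the graph of $\epsilon x^3$, $|x|\le1$, do not, however small $\epsilon>0$ is.

To measure the distance from a tube to the hypersurfaces which shrink to round points, let $d_\Sigma(r)$ be the infimum of the numbers $d\ge0$ for which such a hypersurface bounds a domain $\Omega$ with
\[
\{\dist(\cdot,\Sigma)\le r-d\}\subset\Omega\subset\{\dist(\cdot,\Sigma)\le r+d\}.
\]
The case $k=1$ of the next corollary answers the question of Mramor and Payne affirmatively when the width may vary.

\begin{cor}\label{discs}
If $\Sigma$ is diffeomorphic to a closed disc, there is $f$ such that $T_r(f)$ shrinks to a round point for all small $r$. In particular $d_\Sigma(r)=O(r^3)$.
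\end{cor}

\begin{cor}\label{sharp}
For every smooth embedded arc $\gamma\subset\R^{n+1}$, with curvature $\kappa$,
\[
\lim_{r\to0}\frac{d_\gamma(r)}{r^3}=\frac1{8n(n-1)}\max_{s_1\le s_2\le s_3}\Big(\min\{\kappa(s_1)^2,\kappa(s_3)^2\}-\kappa(s_2)^2\Big).
\]
\end{cor}

For constant width the answer to the question is negative, so the smallness assumption cannot simply be deleted from \cite[Theorem 1.1]{MP}.

\begin{cor}\label{ellipse}
There is a smooth embedded arc $\gamma$, of length $L$, with $d_\gamma(r)>0$ for every $0<r<L/10$.
\end{cor}

The function $\Phi$ appears because the cross section over an interior point $x$ has lifetime $\frac{r^2}{2m}+\frac{r^4}{m}\Phi(x)+o(r^4)$. Barriers make this precise and give Theorem \ref{converse}. They do not exclude singularities which leave the topology unchanged, such as degenerate neckpinches. For Theorem \ref{main} we therefore correct the second fundamental form for the bending of $\Sigma$, and prove that the corrected form satisfies a version of Huisken's pinching condition with a constant of order $r^4$.

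\section{Preliminaries on the Mean Curvature Flow of Tubes}

Throughout, $r$ is small, and the positive constants $c,C$ and those implicit in $O(\cdot)$ are independent of $r$. A parameter $\theta\in(0,1)$ will be fixed before $r$. Dependence on $\theta$ is shown by a subscript.

Let $M_t=\partial\Omega_t$ be a mean curvature flow with outward normal $\nu$, metric $g$, second fundamental form $h$ (positive on spheres), mean curvature $H$, and principal curvatures $\lambda_1\le\dots\le\lambda_n$. We identify bilinear forms with operators and set $h\nu=0$. Let $L=\partial_t-\Delta-|h|^2$, where tensors are differentiated in an evolving orthonormal frame. Then
\[
Lh=0,\qquad LH=0,\qquad L\nu=0 .
\]
On the restriction of an ambient function $u$, the operator $\partial_t-\Delta$ acts as
\[
\square u=\partial_tu-\tr_{\nu^\perp}D^2u .
\]

Following Ambrosio and Soner \cite{AS}, we measure distance from a moving core. Extend $\Sigma$ slightly to a submanifold $N$ without boundary. Put $F_t(x)=x+t\vec H_N(x)$ and $N_t=F_t(N)$. The velocity of $N_t$ differs from its mean curvature vector by $O(t)$, in every $C^j$ norm. We transfer functions and tensors from $N$ to $N_t$ by $F_t$, except that $A$ now denotes the second fundamental form of $N_t$. For a normal vector $\omega$, let $A^\omega$ be the shape operator and let $Q(\omega)=|A^\omega|^2$. This quadratic form has trace $|A|^2$.

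Write a point near $\Sigma$ as $z=x+y$, where $x$ is the nearest point of $N_t$. Objects on $N_t$ are evaluated at $x$. Let $P$ be the orthogonal projection onto $T_xN_t$, and let $P^\perp=I-P$. Vectors in their ranges are called \emph{horizontal} and \emph{vertical}. With $J=(I-A^y)^{-1}$, we have $Dx=JP$ and
\begin{equation}\label{DP}
D^2\tfrac12|y|^2=P^\perp-A^yJP,\qquad (D_VP)W=A(JPV,PW)+A^{P^\perp W}JPV .
\end{equation}
On $M_t$ we put
\[
p=P\nu .
\]
The nearest point projection onto $\Sigma$ itself is denoted by $\pi_\Sigma$.

\medskip\noindent\textbf{Barriers.}
Let $U(t)=\frac12r^2-mt$, and let $R=\sqrt{2U}$ while $U>0$. Define $t_*$ by $R(t_*)=\theta r$. On $[0,t_*]$ solve
\begin{equation}\label{ode}
R^2\beta'+2\beta=R^2,\qquad \alpha'=2\beta,\qquad \alpha(0)=\beta(0)=0,
\end{equation}
and keep $\alpha,\beta$ constant for $t\ge t_*$. Then $0\le\beta\le r^2$. Differentiation shows that $R^2\beta+(m+1)\alpha=(r^4-R^4)/4m$ on $[0,t_*]$. Hence
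\begin{equation}\label{alpha}
\alpha(t_*)=\frac{r^4}{4m(m+1)}+O(\theta^2r^4).
\end{equation}
Set
\[
\psi_0=r^4f(x)+\alpha|A|^2,\qquad \Xi=\tfrac12|y|^2-\beta Q(y)-U-\psi_0 .
\]
We compute in a region where $|y|\le Cr$ and $t\le r^2$. Since $\partial_t\frac12|y|^2=-\tr A^y+O(r^3)$, formula \eqref{DP} gives
\[
\square\tfrac12|y|^2=-m-(1+O(r))|p|^2+Q(y)+O(r^3).
\]
For any smooth function $\phi$ and any smooth field $Q'$ of quadratic forms on the normal bundle, we have for $t\le t_*$
\begin{equation}\label{box}
\square\big(r^4\phi+\alpha\tr Q'+\beta Q'(y)\big)=\beta'Q'(y)+2\beta Q'(P^\perp\nu)+O(r^3).
\end{equation}
Therefore
\begin{equation}\label{Xi}
\square\Xi=-(1+O(r))|p|^2+
\begin{cases}
2\beta\big(R^{-2}Q(y)-Q(P^\perp\nu)\big)+O(r^3),&t\le t_*,\\
O(r^2),&t>t_*.
\end{cases}
\end{equation}
Time derivatives at $t_*$ are taken from the left.

\begin{lem}\label{barrier}
Fix $0\le a<b$ and $\ell\in\R$, and put $t(\ell)=\frac{r^2}{2m}+\frac{\ell r^4}m$. For small $r$, the following hold for any smooth flow of compact domains $\Omega_t$, as long as it exists.
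\begin{enumerate}
\item If $\Omega_0\subset\Omega_r(f+a)$, then $|y|^2\le r^2-2mt+Cr^4$ on $\Omega_t$, and $\Phi\circ\pi_\Sigma>\ell-b$ on $\Omega_{t(\ell)}$.
\item Let $K$ be a fixed compact subset of the interior of $\Sigma$ on which $\Phi>\ell+b$. If $\Omega_0\supset\Omega_r(f-a)$, then $F_t(K)\subset\Omega_t$ for $t\le t(\ell)$.
\item Let $s$ be a fixed smooth function on $N$ with $\{s\ge0\}=\Sigma$. If $\Omega_0\supset\Omega_r(f-a)$, then for $t\le t_*$
\[
\Omega_t\supset\{|y|^2\le R^2-C_\theta(r^4+r^2e^{-s/r})\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Define a continuous function $\mu$ by $\mu(0)=(a+\theta^2)r^4$, with $\mu'=\theta^2r^2$ before $t_*$ and $\mu'=C_1r^2$ afterwards. Here $C_1$ exceeds the constant in the second line of \eqref{Xi}. For $t_*\le t\le t(\ell)$, we have by \eqref{alpha}
\begin{equation}\label{late}
\mu=(a+O(\theta^2))r^4,\qquad \psi_0=(\Phi+O(\theta^2))r^4 .
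\end{equation}
For (1) and (2), we fix $\theta$ with $\theta^2$ much smaller than $b-a$.

(1) By comparison with spheres, $\Omega_t$ stays within distance $Cr$ of $\Sigma$ for $t\le r^2$. Initially $\Xi\le ar^4+O(r^5)<\mu$ on $\Omega_0$. Since $\Xi$ is strictly convex in $y$, a first zero of $\Xi-\mu$ in $\Omega_t$ lies on $M_t$, and $\square\Xi\ge\mu'$ there. For $t>t_*$ this contradicts \eqref{Xi}. For $t\le t_*$ we have $|y|=R+O_\theta(r^3)$ at that point, and $\nu=\pm y/|y|+O_\theta(r^2)$ because $\nu$ is parallel to $D\Xi$. So $\square\Xi\le C_\theta r^3<\mu'$, again a contradiction.

Thus $\Xi<\mu$ on $\Omega_t$. This gives the bound on $|y|$, which shows that the flow ends before time $r^2$. At $t=t(\ell)$ we have $U=-\ell r^4$ and $0<U+\psi_0+\mu$. The second claim now follows from \eqref{late}, since $|x-\pi_\Sigma(z)|=O(r)$.

(2) and (3). For (2), choose $s$ positive on $K$ so that $\{s\ge0\}$ is a compact subset of $\Sigma\cap\{\Phi>\ell+b\}$, and consider $t\le t(\ell)$. For (3), use the given $s$ and consider $t\le t_*$. Put
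\[
\bar U=U+(\ell+\theta^2)r^4,\qquad \chi=r^2e^{-s/r}(r^2/\bar U)^\Lambda ,
\]
where the constant $\Lambda$ will be large. In both cases $\theta^2r^4\le\bar U\le r^2$. Also
\[
U+\psi_0-\mu\ge\bar U/2\qquad\text{on }\{s\ge0\}.
\]
This is clear for $t\le t_*$, and follows from \eqref{late} afterwards. Direct differentiation gives $\square\chi\ge(\Lambda-C)\chi/\bar U$.

The sets $\{\Xi+\mu+\chi\le0\}$ are compact, decrease in time, and lie over $\{s>0\}$. At $t=0$ this set lies in the interior of $\Omega_0$. At a first contact with $M_t$ we would have $\square(\Xi+\mu+\chi)\le0$, with the gradient of $\Xi+\chi$ parallel to $\nu$.

If $\chi\ge\bar U/4$ at the contact point, this is impossible for large $\Lambda$, because $\square\Xi\ge-2$. Otherwise $|y|^2\ge\bar U/2$. The gradient has vertical part $y+O(r^2|y|)$ and horizontal part $O(r^4+\chi/r)$. Hence $|p|^2\le C_\theta(r^4+\chi/\bar U)$. If $t\le t_*$, then also
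\[
R^{-2}Q(y)-Q(P^\perp\nu)=O_\theta(r^2+\chi/\bar U).
\]
So \eqref{Xi} gives $\square(\Xi+\mu)>-C_\theta\chi/\bar U$, with $C_\theta$ independent of $\Lambda$. This is again impossible for large $\Lambda$.

Thus $\{\Xi+\mu+\chi\le0\}\subset\Omega_t$, which gives (3). It also gives (2), since $\chi$ is exponentially small over $K$.
\end{proof}

\noindent\textbf{Curvature bounds.}
Near $T_r(f)$, the function $d=\dist(\cdot,\Sigma)$ is $C^{1,1}$, and it is smooth on each of two closed regions. On the \emph{side} it equals $|y|$, and on the \emph{cap} it equals $\dist(\cdot,\partial\Sigma)$. By a \emph{smoothing} of $T_r(f)$ we mean the $r$-level set of a mollification of $d-r^3f$, at a scale which is sufficiently small depending on $r$.

Mollification averages the Hessian. Hence a strict inequality which is continuous in $(z,\nu,h)$ and defines a convex condition on $h$ passes from the two closed pieces of $T_r(f)$ to its smoothings. As the scale tends to zero, the flows of the smoothings converge to the flow of $T_r(f)$, smoothly at positive times before its first singularity. This follows from the interior estimates \cite{EH} and continuous dependence.

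\emph{Until the end of Section 3, $M_t$ is the flow of a smoothing. All constants are independent of the smoothing.}

The principal curvatures of $T_r(f)$ lie in $[-C,C/r]$, and at least $m$ of them exceed $1/2r$. There are interior and exterior tangent balls of radius $cr$. So $M_0$ satisfies $-C\le h\le C/r$ and $\lambda_1+\dots+\lambda_{k+1}\ge c/r$, and it is uniformly noncollapsed. By \cite{An2}, $M_t$ has interior and exterior tangent balls of radius $c/H$. By the tensor maximum principle \cite{Ha},
\begin{equation}\label{basic}
H\ge 2c_0/r,\qquad h\ge-CrHg,\qquad |h|\le CH,\qquad \lambda_{k+1}\ge cH
\end{equation}
for some $c_0>0$. Moreover
\begin{equation}\label{grad}
|\nabla h|\le CH\Theta,\qquad\text{where }\Theta=H+t^{-1/2}.
\end{equation}
Indeed, for $t\le cr^2$ we have $|h|\le C/r$, and \eqref{grad} is the usual smoothing estimate. For later times it follows from \cite[Theorem 1.8]{HK}, which gives $|\nabla h|\le C\max\{H^2,1/t\}$ for uniformly noncollapsed flows.

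\begin{lem}\label{early}
Fix $\theta$. For small $r$ the flow is smooth on $[0,t_*]$, and $H\le C_\theta/r$ there. Furthermore, along any sequence of flows and points with $r\to0$, $t\le t_*$, $\liminf t/r^2>0$ and $p\to0$, we have
\[
y=R\nu+o(r),\qquad RH\to m,\qquad R^2|h|^2\to m .
\]
\end{lem}

\begin{proof}
Consider a sequence of flows with $r\to0$ and points $z\in M_{t}$ with $cr^2\le t\le t_*$. Suppose that $rH$ is uniformly bounded up to these times. Rescale by $1/r$ about $\pi_\Sigma(z)$. By noncollapsing, a subsequence converges with multiplicity one to a flow of domains $\hat\Omega_\tau$ with bounded curvature. The convergence is smooth for $\tau>0$. The limit boundaries are connected, since they move with bounded speed from a connected hypersurface. By \eqref{basic} the domains are convex.

We use Lemma \ref{barrier} with $a=1$, and with $s$ equal to the signed distance to $\partial\Sigma$ near $\partial\Sigma$. If $\dist(z,\partial\Sigma)/r\to\infty$, parts (1) and (3) show that the limit is the shrinking cylinder $\{|y|^2\le1-2m\tau\}$.

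Otherwise, along a subsequence, the limit core is a half-space $\{s\ge0\}$ of $\R^k$, and
\[
\{s\ge s_0,\ |y|\le\theta/2\}\subset\hat\Omega_\tau\subset\{s\ge-1,\ |y|\le1\},
\]
with $s_0>0$ depending on $\theta$ but not on the assumed curvature bound. By convexity, translation by any vector of the half-space maps $\hat\Omega_\tau$ into itself. So $p=\nu_s\partial_s$ with $\nu_s\le0$. The function $\nu_s$ satisfies $L\nu_s=0$, and it does not vanish identically at any time. By the strong maximum principle,
\begin{equation}\label{pnonzero}
p\ne0\quad\text{everywhere on }\partial\hat\Omega_\tau,\ \tau>0 .
\end{equation}
In this second case we bound the curvature by Tso's method \cite{Ts}. Let $u=\la z-(s_0+1)\partial_s,\nu\ra$. Then $\theta/2\le u\le s_0+3$ and $Lu=-2H$. So $v=H/(u-\theta/4)$ satisfies
\[
(\partial_t-\Delta)v\le2\la\nabla\log(u-\theta/4),\nabla v\ra+v^2\Big(2-\frac{\theta^2v}{16n}\Big).
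\]
We start from a small positive time, at which $H\le C$. The maximum principle for complete flows of bounded geometry gives $H\le C_\theta$.

Thus in both cases the limit has $H\le C_\theta$, where $C_\theta$ does not depend on the bound we assumed. Enlarge $C_\theta$ so that $rH\le C_\theta$ for $t\le cr^2$. If $rH$ reached $2C_\theta$ by time $t_*$ along a sequence $r\to0$, the limit based at the first such points would give a contradiction. This proves the first claim. For the second, \eqref{pnonzero} forces every limit to be the cylinder.
\end{proof}

\section{Proof of Theorem \ref{main}}

The hypothesis on $\Phi$ is used only in the following lemma. Write $\II(\tau,\tau)=\la\nabla_\tau\bn,\tau\ra$ for $\tau\in T\partial\Sigma$.

\begin{lem}\label{connection}
There is a smooth symmetric tensor $\Gamma:T\Sigma\times T\Sigma\to T\Sigma$ such that
\[
\nabla^2\Phi+\la\Gamma,\nabla\Phi\ra<0\ \text{ on }T\Sigma,\qquad \II+\la\Gamma,\bn\ra>0\ \text{ on }T\partial\Sigma .
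\]
\end{lem}

\begin{proof}
The conditions are open, and convex in $\Gamma$. By a partition of unity it suffices to satisfy them at each point.

At a noncritical point take $\Gamma=\Lambda\la\cdot,\cdot\ra V$ with $\Lambda$ large. Here $V=-\nabla\Phi$ in the interior, and $V=\bn-\nabla\Phi/|\nabla\Phi|$ on the boundary. The critical point is the maximum of $\Phi$. If it is interior, take $\Gamma=0$. If it lies on the boundary, then $\nabla^2\Phi-\lambda\II<0$ on $T\partial\Sigma$. We take $\Gamma=-(\lambda^{-1}\nabla^2\Phi+\epsilon'\la\cdot,\cdot\ra)\bn$ with $\epsilon'>0$ small.
\end{proof}

Extend $\Gamma$ to $N$. For $\xi\in\R^{n+1}$ let
\[
\cH_\xi=\nabla^2_{P\xi,P\xi}+\nabla_{\Gamma(P\xi,P\xi)} .
\]
This operator acts on functions on $N_t$, and on $Q$ through the normal connection. Fix $\epsilon>0$ such that $\cH_\xi\Phi\le-4\epsilon|P\xi|^2$ near $\Sigma$ for small $t$, and put $\delta=\epsilon/4m$.

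\medskip\noindent\textbf{The corrected second fundamental form.}
Define
\[
\cC(V,W)=\tfrac12\big((D_VP)W+(D_WP)V\big)+\Gamma(PV,PW),\qquad \tilde h=h+\la\cC,\nu\ra\quad\text{on }TM_t.
\]
By \eqref{DP}, the vertical part of $\cC(V,W)$ depends only on $PV$ and $PW$. On a round tube $\{|y|=\rho\}$ we have $\tilde h=\rho^{-1}P^\perp$. Errors will be measured by
\[
\cD=|\nabla p|+\Theta\,(|p|+r^4H).
\]
Note that $H|p|+r^4H^2\le\cD$ and $r^2\le C\cD$.

Given a tangent vector $\xi$, define a skew operator $X$ on $\nu^\perp$ by
\[
\la XV,W\ra=\la A(JPV,P\xi),W\ra-\la A(JPW,P\xi),V\ra .
\]
For a symmetric tensor $S$ and an orthonormal tangent basis $e_i$, put
\[
\cL_\xi S=(LS)(\xi,\xi)-4\sum_i(\nabla_{e_i}S)(\xi,Xe_i)-2\sum_iS(Xe_i,Xe_i).
\]
Extend $\xi$ to a tangent field $\hat\xi$ with $\nabla\hat\xi=X$ at the given point. If $S\xi=0$, then $\cL_\xi S=(\partial_t-\Delta)(S(\hat\xi,\hat\xi))$ there. In particular,
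\begin{equation}\label{null}
\cL_\xi S\le0\quad\text{if $S$ was positive at earlier times and $S\xi=0$.}
\end{equation}
This is Hamilton's maximum principle with a nonparallel extension, as in \cite{An1}.

\begin{prop}\label{key}
We have $|Lp|\le C(\cD+r)$. If $\xi$ is a unit tangent vector with $|\tilde h\xi|\le C_*\cD/H$, then for every $\rho\in[0,r]$
\[
\cL_\xi\tilde h=-\rho\,(\cH_\xi Q)(P^\perp\nu)+O\big(\cD+|y-\rho\nu|\big),
\]
where the constant may depend on $C_*$.
\end{prop}

\begin{proof}
\emph{Step 1: exact formulas.} Put $\eta=h\xi$. Consider an extension of $\xi$ whose covariant space and time derivatives and covariant Laplacian vanish at the point. As a map into $\R^{n+1}$ it satisfies $D_{e_i}\xi=-\la\eta,e_i\ra\nu$ and $(\partial_t-\Delta)\xi=h\eta$. Since $X$ is skew, $\sum h(e_i,Xe_i)=0$, and the Codazzi equation gives $\sum(\nabla_{e_i}h)(\xi,Xe_i)=0$. The product rule now yields
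\begin{align}
\cL_\xi\tilde h={}&-2\sum_i\Big(\big\la(D_{e_i}\cC)(\xi,\xi)+2\cC(\xi,Xe_i),he_i\big\ra+h(Xe_i,Xe_i)\Big)\label{exact}\\
&+2\la\cC(h\eta,\xi),\nu\ra+4\la\cC(\nu,\xi),h\eta\ra+\la Y,\nu\ra,\notag\\
Lp={}&(\square P)\nu-2\sum_i(D_{e_i}P)he_i,\label{exactp}
\end{align}
where
\begin{align*}
Y={}&(\square\cC)(\xi,\xi)+4(D_\eta\cC)(\nu,\xi)-2|\eta|^2\cC(\nu,\nu)+4\cC(\nu,X\eta)\\
&-\sum_i\big(4(D_{e_i}\cC)(\xi,Xe_i)+2\cC(Xe_i,Xe_i)\big).
\end{align*}
The right sides are linear combinations of components of $1$, $h$, $\eta$, $\eta\otimes\eta$ and $h\eta$. The coefficients are smooth functions of $(z,t,\nu,\xi)$ which do not depend on $r$.

The hypothesis on $\xi$ gives $|\eta|\le C(1+\cD/H)$, and $|\eta|\le CH$ by \eqref{basic}. So both right sides are $O(H+\cD)$. We may therefore assume that $\cD\le c_1H$ for a small constant $c_1$. In particular $|p|\le c_1$.

\emph{Step 2: reduction to split data.} Let $\nu_0=P^\perp\nu/|P^\perp\nu|$, and let $\Pi$ be the projection onto the $m$-dimensional space of vertical vectors orthogonal to $\nu_0$. Put
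\[
B_0(V,W)=\la\cC(PV,PW),\nu_0\ra,\quad h_0=\Pi h\Pi-B_0,\quad \xi_0=P\xi,\quad\eta_0=-B_0\xi_0 .
\]
We claim that
\begin{equation}\label{split}
|h-h_0|\le C\cD,\qquad|\nu-\nu_0|+|\xi-\xi_0|+|\eta-\eta_0|\le C\cD/H .
\end{equation}
First, $|\nu-\nu_0|\le C|p|$, and so $|h\nu_0|\le C\cD$. For tangent $V$ we have $\nabla_Vp=PhV+(D_VP)\nu$. Hence $Ph=-A^{\nu_0}JP+O(\cD)$ by \eqref{DP}. It follows that $PhP^\perp=O(\cD)$ and, on symmetrizing, that $PhP=-B_0+O(\cD)$. This proves the bound on $h-h_0$.

Next, $|h-\Pi h\Pi|\le C(c_1+r)H$, and $h$ has $m$ eigenvalues of size at least $cH$ by \eqref{basic}. So $\Pi h\Pi\ge\frac c2H\,\Pi$ if $c_1$ is small. The hypothesis on $\xi$ gives $\eta=\eta_0+O(\cD/H)$, and $\eta_0$ is horizontal. Therefore $\Pi h\Pi\xi=\Pi\eta+O(\cD)=O(\cD)$, and so $|\Pi\xi|\le C\cD/H$. Since also $|\la\xi,\nu_0\ra|\le C|p|$, we obtain \eqref{split}.

Write $h\eta-h_0\eta_0=h(\eta-\eta_0)+(h-h_0)\eta_0$, and note that $|\eta_0|\le C$. By \eqref{split}, replacing $(\nu,\xi,\eta,h)$ with $(\nu_0,\xi_0,\eta_0,h_0)$ changes \eqref{exact} by $O(\cD)$. The same holds for \eqref{exactp}, and there the hypothesis on $\xi$ is not needed.

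\emph{Step 3: the block $\Pi h\Pi$ drops out.} In this step and the next we use the split data and omit the subscript on $\xi_0$. The block does not enter \eqref{exactp}, since $D_VP=0$ for vertical $V$. It does not enter $h_0\eta_0$ either.

Let $V$ be a unit eigenvector of the block, with eigenvalue $\lambda$. Put $v_1=A^VJ\xi$ and $v_2=JA^V\xi$. Along a normal fiber $P$, $A$ and $\Gamma$ are constant, and $D_VJ=JA^VJ$. Hence
\[
XV=-v_2,\qquad\la(D_V\cC)(\xi,\xi),V\ra=\la v_1,v_2\ra,\qquad2\la\cC(\xi,XV),V\ra=-\la v_1+v_2,v_2\ra .
\]
The contribution of $V$ to \eqref{exact} through the block is thus
\[
-2\lambda\big(\la v_1,v_2\ra-\la v_1+v_2,v_2\ra+|v_2|^2\big)=0 .
\]
So on split data, \eqref{exact} and \eqref{exactp} are smooth functions $\mathcal E(x,y,t,\nu_0,\xi)$ and $\mathcal E'(x,y,t,\nu_0)$ which do not depend on $r$. They are Lipschitz in $y$. It therefore suffices to prove that, for $\rho>0$ and $y=\rho\nu_0$,
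\begin{equation}\label{ontube}
\mathcal E=-\rho(\cH_\xi Q)(\nu_0)+O(\rho^2+t),\qquad\mathcal E'=O(\rho+t).
\end{equation}

\emph{Step 4: evaluation on round tubes.} Consider the tubes $\{|y|=\rho(t)\}$ with $\rho'=-m/\rho$. They have $\nu=y/\rho$ and $h=\rho^{-1}\Pi-A^\nu JP$, so their data are split. Their normal velocity is $-(H+E)\nu$, where
\[
E=\tr(A^\nu J)-\la\partial_tF_t,\nu\ra=\rho\,Q(\nu)+O(\rho^2+t).
\]
The error bound holds with all derivatives on the unit normal bundle of $N_t$.

On these tubes $p\equiv0$ and $\tilde h\xi=0$. By the choice of $X$, at the given point
\[
D_V(P^\perp\hat\xi)=-A(JPV,\xi)+P^\perp\big(XV-h(V,\xi)\nu\big)=0 .
\]
So $\tilde h(\hat\xi,\hat\xi)=|P^\perp\hat\xi|^2/\rho$ has zero time derivative and zero Laplacian there. Thus the left sides of \eqref{exact} and \eqref{exactp} vanish for these tubes.

The extra velocity $-E\nu$ adds $-E\nu$, $\nabla E$, $-(\nabla_\xi E)\nu$ and $\nabla^2E+Eh^2$ to the time derivatives of $z$, $\nu$, $\xi$ and $h$ respectively. The computation of Step 1 therefore gives $0=\mathcal E'+P\nabla E$ and
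\begin{align*}
0={}&\mathcal E+\nabla^2E(\xi,\xi)+\la\cC(\xi,\xi),\nabla E\ra\\
&+E\big(|h\xi|^2-\la(D_\nu\cC)(\xi,\xi),\nu\ra\big)-2\nabla_\xi E\,\la\cC(\nu,\xi),\nu\ra .
\end{align*}
The second line vanishes. Indeed, $J$ commutes with $A^\nu$ here, so both terms in the parentheses equal $|A^\nu J\xi|^2$, and $\cC(\nu,\xi)$ is horizontal.

Let $x(\sigma)$ be the geodesic of $N_t$ with $x'(0)=J\xi$, and let $\omega(\sigma)$ be the parallel normal field along it with $\omega(0)=\nu$. The curve $z=x+\rho\omega$ lies on the tube, and $z'=(I-\rho A^\omega)x'$. So $z'(0)=\xi$, and $z''(0)$ is $A(J\xi,\xi)$ plus a horizontal vector of size $O(\rho)$. Differentiating $E$ once along such curves gives
\[
\nabla_VE=\rho(\nabla_VQ)(\nu)+O(\rho^2+t)
\]
for horizontal unit vectors $V$. Differentiating twice gives
\[
\nabla^2E(\xi,\xi)+\la A(J\xi,\xi),\nabla E\ra=\rho(\nabla^2_{\xi,\xi}Q)(\nu)+O(\rho^2+t).
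\]
Since $\cC(\xi,\xi)=A(J\xi,\xi)+\Gamma(\xi,\xi)$, this proves \eqref{ontube}.
\end{proof}

\noindent\textbf{A function which absorbs the errors.}
The quantity $\cD$ is large near the retreating edge of the tube. The following function absorbs it without any description of that edge. With $c_0$ as in \eqref{basic}, set
\[
Z=\Big(1+\frac{\sqrt t}r\Big)H-\frac{c_0}r,\qquad q=\frac pZ,\qquad w=(|q|^2+r^8)^{1/2},\qquad G=Z\,(\delta r^4-w^{9/8}).
\]
Since $t\le r^2$, we have $H/2\le Z\le2H$ and $r^4\le w\le Cr$. Hence
\begin{equation}\label{Gsize}
0\le Zw^{9/8}\le Cr^{1/8}(|p|+r^4H),\qquad|G|\le C\cD/H .
\end{equation}

\begin{lem}\label{G}
For every unit tangent vector $\xi$,
\[
\cL_\xi(Gg)\ge c\,(r^3H\Theta+r^{-1/2}\cD).
\]
\end{lem}

\begin{proof}
We have $LZ=H/(2r\sqrt t)+c_0|h|^2/r\ge cH\Theta/r$. Write $G=Z\varphi(q)$. This is homogeneous of degree one in $(Z,p)$, so
\[
LG=(\varphi-q\cdot D\varphi)LZ+D\varphi\cdot Lp-Z\sum_iD^2\varphi(\nabla_iq,\nabla_iq).
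\]
Here $|D\varphi|\le Cr^{1/8}$ and $-D^2\varphi\ge\frac9{64}w^{-7/8}$. Since $r^8w^{-7/8}\le r^{9/2}$,
\[
\varphi-q\cdot D\varphi=\delta r^4+\tfrac18w^{9/8}-\tfrac98r^8w^{-7/8}\ge\tfrac\delta2r^4+\tfrac18w^{9/8}.
\]
Using $w^{1/8}\ge r^{1/2}$ and Proposition \ref{key}, we obtain
\[
LG\ge cr^3H\Theta+cr^{1/2}H\Big(\frac{w\Theta}r+\frac{|\nabla q|^2}w\Big)-Cr^{1/8}(\cD+r).
\]
Because $\Theta\ge c/r$, the expression in large parentheses is at least $cr^{-1}(w\Theta+|\nabla q|)$. From $\nabla p=Z\nabla q+q\nabla Z$ and \eqref{grad} we get $\cD\le CH(w\Theta+|\nabla q|)$. Finally $r^3H\Theta\ge cr$. So $LG$ satisfies the stated lower bound. Since $|G|+|\nabla G|\le C\cD$, we have $\cL_\xi(Gg)=LG+O(\cD)$, and the lemma follows.
\end{proof}

\noindent\textbf{The initial inequality.}
For $t\le t_*$ define an ambient quadratic form $\cK$, and a tensor $S_1$ on $M_t$, by
\begin{gather*}
\cK(\xi,\xi)=\frac1R\Big(r^4\cH_\xi f+\alpha\,\cH_\xi|A|^2+\beta\,(\cH_\xi Q)(y)-4\epsilon r^4|P^\perp\xi|^2\Big),\\
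S_1=\tilde h+\cK+2Gg .
\end{gather*}

\begin{lem}\label{initial}
$S_1>0$ at $t=0$.
\end{lem}

\begin{proof}
Since $G$ is concave in $Z$, the condition is convex in $h$. So it suffices to check it on the two closed pieces of $T_r(f)$. Put $\omega=Dd$ and $\cA=D^2d+\la\cC,\omega\ra$. We first show that for unit $\xi\perp\omega$,
\begin{equation}\label{capineq}
\cA(\xi,\xi)\ge c\,(|P\omega|+r^2|P^\perp\xi|^2)-Cr^4 .
\end{equation}
On the side this is clear, because $P\omega=0$ and $\cA=d^{-1}P^\perp$ on $\omega^\perp$.

On the cap write $z=x_0+d\omega$, where $x_0\in\partial\Sigma$, $\omega$ is normal to $\partial\Sigma$, and $\sigma=\la\omega,\bn\ra\ge0$. Split $\xi=\tau+\zeta$ into parts tangent and normal to $\partial\Sigma$ at $x_0$. Formula \eqref{DP}, applied to $\partial\Sigma$, shows that $\cA(\xi,\xi)-|\zeta|^2/d$ is a quadratic form in $\xi$ which is smooth in $(x_0,\omega,d)$ down to $d=0$. Completing the square in $\zeta$ gives
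\[
\cA(\xi,\xi)\ge\cA^\sharp(\tau,\tau)+\frac{|\zeta-\zeta_\tau|^2}{2d},\qquad|\zeta_\tau|\le Cd|\tau| ,
\]
where $\cA^\sharp(\tau,\tau)=\min_\zeta\cA(\tau+\zeta,\tau+\zeta)$ is also smooth down to $d=0$.

The second fundamental form of $\partial\Sigma$ in $\R^{n+1}$ is $A-\II\,\bn$. So at $d=0$
\[
\cA^\sharp=-\la A-\II\,\bn,\omega\ra+\la A+\Gamma,\omega\ra=\sigma\,(\II+\la\Gamma,\bn\ra).
\]
If $\sigma=0$, then $\dist(\cdot,\partial\Sigma)$ touches $|y|$ from above at $z$. Comparing Hessians gives $\cA^\sharp\ge0$ in that case. Thus $\cA^\sharp-\sigma(\II+\la\Gamma,\bn\ra)$ is nonnegative at $\sigma=0$. It vanishes at $d=0$, so its derivative in $\omega$ is $O(d)$. It is therefore at least $-C\sigma d$, and Lemma \ref{connection} gives $\cA^\sharp\ge c\sigma$. Hence
\[
\cA(\xi,\xi)\ge c\sigma+|\zeta-\zeta_\tau|^2 .
\]
Since $|P\omega|\le C\sigma$ and $|P^\perp\xi|\le|\zeta-\zeta_\tau|+Cr$, this proves \eqref{capineq}.

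Now let $\xi$ be a unit vector orthogonal to $\nu=(\omega-r^3Df)/|\omega-r^3Df|$. Then $\la\xi,\omega\ra=O(r^3)$. We have $(D^2d)\omega=0$ and $\la\cC(\cdot,\omega),\omega\ra=O(|P\omega|)$, so \eqref{capineq} holds for this $\xi$ too. Furthermore
\begin{align*}
|\omega-r^3Df|\,\tilde h(\xi,\xi)&=\cA(\xi,\xi)-r^3\big(D^2f+\la\cC,Df\ra\big)(\xi,\xi)\\
&=\cA(\xi,\xi)-r^3\cH_\xi f+O(r^4+r^3|P^\perp\xi|).
\end{align*}
At $t=0$ we have $\cK(\xi,\xi)=r^3\cH_\xi f-4\epsilon r^3|P^\perp\xi|^2$. By \eqref{capineq} and Young's inequality, $\tilde h+\cK\ge c|P\omega|-Cr^4$. By \eqref{Gsize}, $G\ge cr^3-Cr^{1/8}(|P\omega|+r^3)$. Together these give $S_1\ge cr^3$.
\end{proof}

\noindent\textbf{The flow before $t_*$.}
Fix $\theta$. We claim that $S_1>0$ on $[0,t_*]$ for small $r$. If not, take a sequence $r\to0$ and a unit null vector $\xi$ of $S_1$ at the first time one appears.

At that point $|\tilde h\xi|\le C_\theta r^3+2|G|\le C_\theta\cD/H$, so Proposition \ref{key} applies. Put $Q'=\cH_\xi Q$ and take $\rho=R$. Then
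\begin{equation}\label{first}
\cL_\xi\tilde h=-R\,Q'(P^\perp\nu)+O_\theta(\cD+|y-R\nu|).
\end{equation}
By Lemma \ref{early}, $H\le C_\theta/r$. Hence $|\eta|=|h\xi|\le C_\theta$. We also have $|\cK|\le C_\theta r^3$ and $|D\cK|+|\nabla\cK|\le C_\theta r^2$. As in Step 1 above,
\[
(L\cK)(\xi,\xi)=(\square\cK-|h|^2\cK)(\xi,\xi)+2\cK(h\eta,\xi)+4(D_\eta\cK)(\nu,\xi)-2|\eta|^2\cK(\nu,\nu).
\]
The last three terms are $O_\theta(r^2)$, and so are the remaining terms of $\cL_\xi\cK$. Since $\tr Q'=\cH_\xi|A|^2$ and $(1/R)'=m/R^3$, formula \eqref{box} gives
\begin{equation}\label{second}
\cL_\xi\cK=\frac{\beta'Q'(y)+2\beta Q'(P^\perp\nu)}R+\Big(\frac m{R^2}-|h|^2\Big)\cK(\xi,\xi)+O_\theta(r^2).
\end{equation}
By \eqref{null} and Lemma \ref{G},
\begin{equation}\label{contra}
c\,(r^3H\Theta+r^{-1/2}\cD)\le-\cL_\xi\tilde h-\cL_\xi\cK .
\end{equation}
The right side is $O_\theta(\cD+r)$. Hence $r^3H\Theta\le C_\theta r$ and $\cD\le C_\theta r^{3/2}$. So $t\ge c_\theta r^2$ and $p\to0$.

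Lemma \ref{early} now gives $y=R\nu+o(r)$ and $R^2|h|^2\to m$. By \eqref{ode}, the right side of \eqref{second} is then $R\,Q'(P^\perp\nu)+o(r)$. This cancels the leading term of \eqref{first}. So the right side of \eqref{contra} is $o(r)$, while the left side is at least $cr$. This contradiction proves the claim.

\medskip\noindent\textbf{The flow after $t_*$.}
Put
\[
S_2=\tilde h+\Big(G-\frac\epsilon mr^4H\Big)g .
\]
By Lemma \ref{barrier}(1), $|y|\le2\theta r$ for $t\ge t_*$. By \eqref{alpha} and the choice of $\epsilon$, at time $t_*$
\[
\cK\le(-4\epsilon+C\theta^2)\frac{r^4}R\le-\frac{3\epsilon r^4}R
\]
if $\theta$ is small. Since $\delta=\epsilon/4m$ and $Z\le2H$, at that time
\[
S_2-S_1\ge3\epsilon r^4\Big(\frac1R-\frac H{2m}\Big)+Zw^{9/8}.
\]
This is nonnegative where $H\le2m/R$. At all other points Lemma \ref{early} gives $|p|\ge c_\theta$ and $H\le C_\theta/r$. There the last term is at least $c_\theta r^{1/8}$, while the first is $O_\theta(r^3)$. Thus $S_2>0$ at $t_*$.

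Suppose that $S_2$ first acquires a unit null vector $\xi$ at a later time. Then $|\tilde h\xi|\le C\cD/H$, with $C$ independent of $\theta$. By \eqref{grad}, $\cL_\xi(r^4Hg)=O(\cD)$. Proposition \ref{key} with $\rho=0$ and Lemma \ref{G} give
\[
0\ge\cL_\xi S_2\ge c\,(r+r^{-1/2}\cD)-C(\cD+\theta r).
\]
The constants do not depend on $\theta$. We fix $\theta$ small and then take $r$ small, and the inequality fails. Hence $S_2>0$ for as long as the flow is smooth.

\medskip\noindent\textbf{Conclusion of the proof.}
Since $G\le\frac{\epsilon}{2m}r^4H$, we have proved that
\begin{equation}\label{pinch}
\lambda_1\ge\frac{\epsilon r^4}{2m}H-C
\end{equation}
from time $t_*$ until the first singular time. Fix $r$ and let the smoothing scale tend to zero. The flow of $T_r(f)$ is smooth on $(0,t_*]$ by Lemma \ref{early}, and it also satisfies \eqref{pinch}.

At a singular point of the first singular time of a compact embedded mean convex flow, every tangent flow is a round shrinking sphere or cylinder, and the convergence is smooth at negative times \cite{Wh}, \cite[Theorem 1.14]{HK}. Inequality \eqref{pinch} excludes the cylinders. As $M_t$ is connected, it is therefore strictly convex at some time before the singularity. By \cite{Hu} it shrinks to a round point. \qed

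\section{Proof of Theorem \ref{converse}}

Write $\Sigma_\ell=\{\Phi\ge\ell\}$. The critical set is compact, so we can choose $b>0$ such that $[\ell-2b,\ell+2b]$ contains no critical value. Put $a=b/2$.

On $\Phi^{-1}[\ell-2b,\ell+2b]$ there is a vector field $V$ with $d\Phi(V)=1$ which points inward along $\partial\Sigma$. It is obtained by patching positive multiples of $\nabla\Phi$ in the interior and of $\nabla\Phi/|\nabla\Phi|-\bn$ at the boundary. Its flow shows that the inclusions
\[
\Sigma_{\ell+2b}\subset\Sigma_\ell\subset\Sigma_{\ell-2b}
\]
are homotopy equivalences. Since $\Sigma_\ell$ is not contractible, their composition is not null-homotopic. Push $\Sigma_{\ell+2b}$ slightly into the interior of $\Sigma$ along a collar. We obtain a compact set $K$, on which $\Phi>\ell+b$, whose inclusion in $\Sigma_{\ell-2b}$ is not null-homotopic. In particular $K$ has more than one point.

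Suppose that $\Omega_r(f-a)\subset\Omega\subset\Omega_r(f+a)$ and that $\partial\Omega$ shrinks to a round point. By Lemma \ref{barrier}(2), $\Omega_t$ contains $F_t(K)$ for $t\le t(\ell)$. So the flow has not shrunk to a point by time $t(\ell)$. The domain $\Omega_{t(\ell)}$ is contractible, because the flow is an isotopy from it to a convex domain. By Lemma \ref{barrier}(1), we have maps
\[
K\xrightarrow{\ F_{t(\ell)}\ }\Omega_{t(\ell)}\xrightarrow{\ \pi_\Sigma\ }\Sigma_{\ell-2b}.
\]
Their composition is null-homotopic. It is also $O(r^2)$-close to the inclusion, and hence homotopic to it. This is a contradiction. \qed

\section{Applications}

\begin{proof}[Proof of Corollary \ref{iff}]
One direction is Theorem \ref{main}. For the other we use Morse theory on manifolds with boundary \cite{Br}. As $\ell$ decreases through a critical value, $\Sigma_\ell$ changes, up to homotopy, by attaching one cell for each critical point on that level.

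Suppose that there are at least two critical points. If two lie on the top level, then $\Sigma_\ell$ is disconnected just below it. Otherwise the relative homology across the next critical level is nonzero, so the superlevel sets on its two sides are not both contractible. In either case Theorem \ref{converse} applies. We use it for the domain bounded by the flow of $T_r(f)$ at a small positive time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{discs}]
Identify $\Sigma$ with the closed unit ball of $\R^k$, and choose $f$ so that $\Phi(x)=-|x|^2$. The origin is the only critical point, and it is nondegenerate. Apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Here $m=n-1$. Put $\Phi_0=\kappa^2/(4n(n-1))$ and
\[
\Phi^*(s)=\min\Big\{\max_{s'\le s}\Phi_0(s'),\ \max_{s'\ge s}\Phi_0(s')\Big\},\qquad a_0=\tfrac12\max(\Phi^*-\Phi_0).
\]
The claim is that $d_\gamma(r)/r^3\to a_0$.

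The continuous function $\Phi^*-a_0$ is within $a_0$ of $\Phi_0$. It is first nondecreasing and then nonincreasing. So it is a uniform limit of smooth functions $\Phi$ whose only critical point is a nondegenerate interior maximum. Theorem \ref{main}, with $f$ an extension of $\Phi-\Phi_0$, gives $\limsup d_\gamma(r)/r^3\le a_0$.

For the lower bound, let $0<a<b<a_0$. There are interior points $s_1<s_2<s_3$ and a number $\ell$ with
\[
\Phi_0(s_2)<\ell-b,\qquad\Phi_0(s_1),\ \Phi_0(s_3)>\ell+b .
\]
Suppose that $\Omega_r(-a)\subset\Omega\subset\Omega_r(a)$ and that $\partial\Omega$ shrinks to a round point. By Lemma \ref{barrier}, the flow exists at time $t(\ell)$, and $\pi_\gamma(\Omega_{t(\ell)})$ contains points near $\gamma(s_1)$ and $\gamma(s_3)$ but omits $\gamma(s_2)$. This is impossible, since $\Omega_{t(\ell)}$ is connected. Hence $d_\gamma(r)\ge ar^3$ for small $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ellipse}]
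Let $\bar\gamma$ be a noncircular ellipse, so close to a circle that its normal injectivity radius exceeds one tenth of its length. Its two points of least curvature separate its two points of greatest curvature. Fix a closed arc $\gamma_0\subsetneq\bar\gamma$ which contains the latter two points in its interior.

Apply Lemma \ref{barrier}(1) to $\bar\gamma$ and Lemma \ref{barrier}(2) to $\gamma_0$. As in the previous proof, we find $a,r_0>0$ such that, for $r\le r_0$, no domain $\Omega$ with
\[
\{\dist(\cdot,\gamma_0)\le r-ar^3\}\subset\Omega\subset\{\dist(\cdot,\bar\gamma)\le r+ar^3\}
\]
has a boundary which shrinks to a round point.

Obtain $\gamma$ by removing from $\bar\gamma$ an open arc of length less than $r_0$ which is disjoint from $\gamma_0$. Then $d_\gamma(r)\ge ar^3$ for $r\le r_0$. Now let $r_0<r<L/10$ and let $d$ be small. Any domain between the $(r-d)$- and $(r+d)$-neighborhoods of $\gamma$ contains $\bar\gamma$ and retracts onto it. Such a domain is not a ball, so $d_\gamma(r)>0$.
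\end{proof}

\section{Concluding Remarks}

Our theorems leave some degenerate cases undecided. For example, if $\gamma$ has constant curvature, Corollary \ref{sharp} gives $d_\gamma(r)=o(r^3)$, but it says nothing about $T_r(0)$ itself. We expect that terms of higher order in the lifetime of the cross sections, and the influence of the ends, decide such cases.

The restriction $k\le n-1$ is the range in which all thin tubes are mean convex. When $\Sigma$ is a hypersurface, its thin neighborhoods are collapsed and need not be mean convex, and the estimates of Section 2 fail.

\begin{Question}
Does every smoothly embedded $n$-disc in $\R^{n+1}$ have arbitrarily thin neighborhoods whose boundaries shrink to round points?
\end{Question}

\end{document}
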